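\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts,mathtools}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\toprobab}{\overset{\P}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zeros of heat-evolved random polynomials]{A short proof of the limit law for zeros of heat-evolved random polynomials}
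\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Ho, Jalowy and Kabluchko found the limiting zero distribution of random polynomials with independent coefficients under the heat flow, for all complex times and under a logarithmic moment condition. We give a short, self-contained proof of their theorem in its full generality. It uses neither the Kolmogorov--Rogozin inequality, nor Plancherel--Rotach asymptotics, nor compactness of subharmonic functions. The main observation is that, at almost every point, the terms of the polynomial occupy arbitrarily many exponential scales just below the largest one. Resampling finitely many coefficients then rules out cancellation. As a complement, we show that the convergence is almost sure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note deals with the effect of the heat operator on the zeros of a random polynomial of large degree. The problem comes from random matrix theory. After scaling, the eigenvalues of a large Ginibre matrix fill the unit disk, while those of a GUE matrix follow the semicircle law. Between the two lie Girko's elliptic laws \cite{Girko}, the uniform distributions on
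\[
\mathcal E_t\coloneqq\{u+t\bar u:|u|\le 1\},\qquad 0<t<1.
\]
Hall and Ho \cite{HH} conjectured that the heat flow, applied to the characteristic polynomial of a Ginibre matrix, carries its zeros through this family.

Hall, Ho, Jalowy and Kabluchko \cite{HHJK} proved the analogous statement for Weyl polynomials. It is a special case of their main theorem \cite[Theorem~2.6]{HHJK}, which treats the random polynomials of Kabluchko and Zaporozhets \cite{KZ14} at every complex time and gives a variational formula for the logarithmic potential of the limit.

Our aim is a simpler proof of that theorem. We keep the starting point of \cite{KZ14,HHJK}: the evolved polynomial is a random combination of Hermite polynomials, and it should be about as large as its largest term. To justify this and pass to the zeros, \cite[Section~7]{HHJK} imports three substantial tools. We replace each of them by a direct argument.
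\begin{itemize}
\item \emph{The Kolmogorov--Rogozin inequality is replaced by resampling.} At almost every point, the growth rate of the $k$-th term is a non-constant continuous function of $k/n$. So we can pick any fixed number of terms with distinct, nearly maximal rates. Such terms cannot cancel each other, and no quantitative anti-concentration bound is needed.
\item \emph{Compactness of subharmonic functions is replaced by comparing two points.} For every non-zero polynomial $Q$ of degree at most $n$, the function $\frac1n\log|Q(z)/Q(z')|$ obeys the same local $L^2$ bound. This removes the extraction of subsequences and all locally uniform estimates on the random polynomial.
\item \emph{Plancherel--Rotach asymptotics are replaced by a quadratic equation.} By the previous item, Hermite polynomials are needed only at one fixed non-real point. There, a single estimate for the ratio of consecutive polynomials covers all degrees, so small degrees need no separate treatment.
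\end{itemize}

These devices have precedents. Anti-concentration from a lacunary set of coefficients, proved by symmetrization, appears under moment assumptions in Tao and V.~Vu \cite[Lemma~9.2]{TV15}. What we add is that the exponential profile supplies such a set for free, with gaps so wide that a qualitative argument suffices. The use of $L^2$ bounds to integrate pointwise limits of logarithmic potentials is familiar from \cite{TV10,KZ14}, and it occurs in the proof of \cite[Proposition~4.4]{HHJK} for a deterministic example. Kernel bounds which, like ours, are insensitive to distant zeros are used in \cite{Jalowy} and \cite[Lemma~2.9]{HV}. The Riccati equation for Hermite polynomials is classical, see \cite[Section~3.1]{EKR}, and so is the method of multiplying consecutive ratios \cite{KVA,WW}.

The subject has developed quickly since \cite{HHJK}. There are now results for powers of a fixed polynomial \cite{HJK}, for characteristic polynomials of Gaussian matrices \cite{Assiotis}, for i.i.d.\ roots \cite{Jalowy}, and for deterministic polynomials with an elliptic initial law \cite{Vu}. Hall and T.~Vu \cite{HV} prove the heat-flow conjecture for all compactly supported initial laws with a Lipschitz Stieltjes transform. None of these results contains the theorem considered here, which includes the Kac polynomials. Indeed, Kac polynomials and $z^n-1$ have the same initial law but evolve differently; see \cite[Proposition~4.4]{HHJK} and \cite[Remark~1.13]{HV}. We know of no earlier proof of the full theorem other than the original one.

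In Section~\ref{sec:main} we state the results, first for Weyl polynomials and then in general. Section~\ref{sec:proof} contains the whole proof of the main theorem. In Section~\ref{sec:complements}, on which that proof does not depend, we compute the limit in the Weyl case and establish almost sure convergence.

\section{Main results}\label{sec:main}

\subsection{Heat flow and notation}
The operator $\eee^{-\frac s2\partial_z^2}$, $s\in\C$, acts on polynomials through its power series and preserves their degree. For a polynomial $P$ we write
\[
\llbracket P\rrbracket\coloneqq\frac1{\deg P}\sum_{z:\,P(z)=0}\delta_z,
\]
counting multiplicities, and we put $\llbracket P\rrbracket\coloneqq0$ if $P$ is constant. Random finite measures $\mu_n$ on $\C$ converge \emph{weakly in probability} to a deterministic measure $\nu$ if $\int\psi\,\dd\mu_n\to\int\psi\,\dd\nu$ in probability for every bounded continuous $\psi$. This is the same as convergence in probability in the space of finite measures with the weak topology.

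The \emph{logarithmic potential} of a compactly supported finite measure $\nu$ is the function $z\mapsto\int\log|z-\zeta|\,\nu(\dd\zeta)$. Its distributional Laplacian is $2\pi\nu$, so it determines $\nu$. Being subharmonic, it is at every point the limit of its means over shrinking disks. We also use two textbook facts on distributions: a non-negative distribution is a Radon measure, and a distribution with vanishing Laplacian is a harmonic function (Weyl's lemma). See \cite{Hormander,Ransford}.

Throughout, we make the following assumption.
\begin{enumerate}
\item[(A1)] The complex random variables $\xi_0,\xi_1,\ldots$ are i.i.d., not almost surely constant, and $\E\log(1+|\xi_0|)<\infty$.
\end{enumerate}

\subsection{Weyl polynomials}
The basic example is $W_n(z)=\sum_{k=0}^n\xi_k(\sqrt n\,z)^k/\sqrt{k!}$.

\begin{theorem}[{\cite[Theorem~2.1]{HHJK}}]\label{theo:weyl}
For $t\in\C\setminus\{0\}$, the measures $\llbracket\eee^{-\frac t{2n}\partial_z^2}W_n\rrbracket$ converge weakly in probability. The limit is the uniform distribution on $\mathcal E_t$ if $0<t<1$, and the semicircle law on $[-2\sqrt t,2\sqrt t]$ if $t\ge1$. For $t=|t|\eee^{\ii\phi}$, it is the limit at time $|t|$ rotated by the angle $\phi/2$.
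\end{theorem}

\subsection{Polynomials with a general exponential profile}
Let
\[
P_n(z)=\sum_{k=0}^n\xi_ka_{k;n}z^k,\qquad P_n(z;t)\coloneqq\eee^{-\frac t{2n}\partial_z^2}P_n(z),
\]
where the deterministic numbers $a_{k;n}\in\C$ satisfy the following condition.
\begin{enumerate}
\item[(A2)] There is a continuous concave function $g:[0,1]\to\R$, with left derivative $g_-'(1)>-\infty$, such that
\[
\lim_{n\to\infty}\max_{0\le k\le n}\left|\frac1n\log|a_{k;n}|-g\Big(\frac kn\Big)\right|=0.
\]
\end{enumerate}
For $\beta\ge0$, we take $\sqrt{z^2-4\beta}$ to be holomorphic off $[-2\sqrt\beta,2\sqrt\beta]$ and asymptotic to $z$ at infinity. Put
\begin{equation}\label{eq:Psi}
\Psi(z)\coloneqq\frac14\Re\left(z^2-z\sqrt{z^2-4}\right)+\log\left|\frac{z+\sqrt{z^2-4}}2\right|-\frac12.
\end{equation}
On $[-2,2]$, both signs of the root give $z^2/4-1/2$. One reads off from \eqref{eq:Psi} that $\Psi$ is even, continuous on $\C$ and harmonic off $[-2,2]$, and that $\Psi(z)=\log|z|+o(1)$ as $z\to\infty$.

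\begin{theorem}[{Main Theorem, \cite[Theorem~2.6]{HHJK}}]\label{theo:main}
Assume \textup{(A1)} and \textup{(A2)}, and let $t\in\C\setminus\{0\}$. For $z\in\C$, define $f_t(0,z)\coloneqq g(0)$ and
\[
f_t(\alpha,z)\coloneqq g(\alpha)+\alpha\log\sqrt{|t|\alpha}+\alpha\Psi\left(\frac z{\sqrt{t\alpha}}\right),\qquad 0<\alpha\le1.
\]
Then $\llbracket P_n(\cdot\,;t)\rrbracket$ converges weakly in probability to a deterministic, compactly supported probability measure $\nu_t$, which is characterized by
\begin{equation}\label{eq:U}
\int_\C\log|z-\zeta|\,\nu_t(\dd\zeta)=U_t(z)\coloneqq\sup_{\alpha\in[0,1]}f_t(\alpha,z)-g(1)\qquad\text{for all }z\in\C.
\end{equation}
\end{theorem}

\begin{remark}
The proof allows $\xi_0$ to have an atom at $0$ without any change. It uses the moment condition only through $x\,\P(\log(1+|\xi_0|)>x)\to0$ as $x\to\infty$, the tail condition of \cite{BD}. Concavity and $g'_-(1)>-\infty$ enter only through a bound $g(\alpha)\le g(1)+C(1-\alpha)$. The theorem therefore holds under these weaker hypotheses.
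\end{remark}

Separating scales also improves the mode of convergence.

\begin{proposition}\label{prop:as}
Under \textup{(A1)} and \textup{(A2)}, for each $t\in\C\setminus\{0\}$, the weak convergence in Theorem~\ref{theo:main} holds almost surely.
\end{proposition}

At $t=0$, almost sure convergence is due to Bloom and Dauvergne \cite{BD}, who used a small ball theorem of Nguyen and V.~Vu.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

\subsection{Reduction to three lemmas}
For $\beta\ge0$ and $z\in\C\setminus\R$, let
\[
w=w(\beta,z)\coloneqq\tfrac12\left(z+\sqrt{z^2-4\beta}\right).
\]
This is the root of larger modulus of $w^2-zw+\beta=0$, the other root being $z-w=\beta/w$. In particular, $|w|>\sqrt\beta$ and $|w|\ge|z|/2$. For $z\in\C$, put $L(0,z)\coloneqq0$ and $L(\beta,z)\coloneqq\beta\log\sqrt\beta+\beta\Psi(z/\sqrt\beta)$ if $\beta>0$. Then
\begin{equation}\label{eq:L}
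L(\beta,z)=\beta\log|w|+\tfrac12\Re\left[(z-w)^2\right]=\int_0^\beta\log|w(s,z)|\,\dd s,\qquad z\in\C\setminus\R.
\end{equation}
The first equality is \eqref{eq:Psi} combined with $\beta=w(z-w)$. For the second (an integrated form of \cite[Lemma~8.1]{HHJK}), note that the middle expression vanishes at $\beta=0$ and has derivative $\log|w|+\Re[(\beta/w-(z-w))\,\partial w/\partial\beta]=\log|w|$.

\begin{lemma}\label{lem:hermite}
Let $h_{k;n}(z)\coloneqq\eee^{-\frac1{2n}\partial_z^2}z^k$. For each fixed $z\in\C\setminus\R$,
\[
\frac1n\log|h_{k;n}(z)|=L\Big(\frac kn,z\Big)+o(1)\qquad\text{uniformly in }0\le k\le n.
\]
\end{lemma}

\begin{lemma}\label{lem:sums}
Assume \textup{(A1)}. Let $f:[0,1]\to\R$ be continuous and non-constant, and let $c_{k;n}\in\C$ satisfy $\frac1n\log|c_{k;n}|=f(k/n)+o(1)$ uniformly in $0\le k\le n$. Then $S_n\coloneqq\sum_{k=0}^n\xi_kc_{k;n}$ satisfies $\frac1n\log|S_n|\to\max f$ in probability.
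\end{lemma}

\begin{lemma}\label{lem:zeros}
Let $U:\C\to\R$ be continuous, harmonic outside a disk, and equal to $\log|z|+o(1)$ as $z\to\infty$. Let $Q_n$ be random polynomials of degree at most $n$ such that, for some constant $c\in\R$,
\[
\frac1n\log|Q_n(z)|\toprobab U(z)+c\qquad\text{for almost every }z\in\C.
\]
Then $U$ is the logarithmic potential of a compactly supported probability measure $\nu$, and $\llbracket Q_n\rrbracket\to\nu$ weakly in probability.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
It suffices to treat $t=1$. Indeed, if $\tau^2=t$, then $P_n(\tau z)$ satisfies (A2) with profile $g(\alpha)+\alpha\log|\tau|$, and its evolution at time $1$ is $P_n(\tau z;t)$. For this profile and time $1$, the right-hand side of \eqref{eq:U} is $U_t(\tau z)-\log|\tau|$. Pushing the limit measure forward by $z\mapsto\tau z$ turns this potential into $U_t$.

So let $t=1$, in which case $f_1(\alpha,z)=g(\alpha)+L(\alpha,z)$. We first check that $U_1$ is admissible in Lemma~\ref{lem:zeros}. Since $\Psi(z)-\log(1+|z|)$ is bounded, we have $L(\alpha,z)=\alpha\log(\sqrt\alpha+|z|)+O(\alpha)\to0$ as $\alpha\downarrow0$, locally uniformly in $z$. Hence $f_1$ is continuous on $[0,1]\times\C$, and $U_1$ is continuous. For non-real $z$ with $|z|>2\eee^{-g_-'(1)}$, concavity and \eqref{eq:L} give
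\[
f_1(1,z)-f_1(\alpha,z)\ge(1-\alpha)\left(g_-'(1)+\log\frac{|z|}2\right)\ge0.
\]
Thus $U_1=\Psi$ outside a disk, as required.

Now write $P_n(z;1)=\sum_{k=0}^n\xi_ka_{k;n}h_{k;n}(z)$. For non-real $z$, (A2) and Lemma~\ref{lem:hermite} give $\frac1n\log|a_{k;n}h_{k;n}(z)|=f_1(k/n,z)+o(1)$, uniformly in $k$. The function $f_1(\cdot,z)$ is non-constant for almost every $z$, because
\[
f_1(1,z)-f_1(0,z)=g(1)-g(0)+\Psi(z)
\]
is a non-constant real-analytic function on the connected set $\C\setminus[-2,2]$, and so vanishes only on a null set. By Lemma~\ref{lem:sums},
\begin{equation}\label{eq:pointwise}
\frac1n\log|P_n(z;1)|\toprobab U_1(z)+g(1)\qquad\text{for almost every }z\in\C.
\end{equation}
Lemma~\ref{lem:zeros} completes the proof.
\end{proof}

\subsection{Ratios of Hermite polynomials: Proof of Lemma~\ref{lem:hermite}}
Write $h_k=h_{k;n}$. The definition and the rule $\partial_z^{2j}(zp)=z\partial_z^{2j}p+2j\partial_z^{2j-1}p$ give
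\begin{equation}\label{eq:rec}
h_{k+1}'=(k+1)h_k,\qquad h_{k+1}=zh_k-\tfrac1nh_k'.
\end{equation}
The second identity says that $h_{k+1}\eee^{-nz^2/2}=-\frac1n(h_k\eee^{-nz^2/2})'$. By Rolle's theorem and induction, $h_k$ has $k$ distinct real zeros $x_1,\ldots,x_k$. Together, the two identities give $\frac1nh_k''-zh_k'+kh_k=0$. Dividing by $nh_k$, we find that
\begin{equation}\label{eq:riccati}
m\coloneqq\frac{h_k'}{nh_k}=\frac1n\sum_{j=1}^k\frac1{z-x_j}\qquad\text{satisfies}\qquad m^2-zm+\frac kn=-\frac{m'}n.
\end{equation}

By symmetry we may assume $y\coloneqq\Im z>0$. Let $0\le k\le n$, $w=w(k/n,z)$ and $r\coloneqq h_{k+1}(z)/h_k(z)=z-m$. Since the quadratic in \eqref{eq:riccati} has roots $w$ and $z-w$, that equation reads
\[
(w-m)(r-w)=-m'/n.
\]
The $x_j$ are real, so $\Im m\le0$ and $|m'|\le y^{-2}$. Also $\Im w\ge y$, because $y=(1-\frac kn|w|^{-2})\Im w$ and $|w|^2>k/n$. Hence each of $w-m$, $r$ and $w$ has imaginary part, and thus modulus, at least $y$. It follows that $|r-w|\le1/(ny^3)$ and $\bigl|\log|r|-\log|w|\bigr|\le1/(ny^4)$. Summing over consecutive ratios, starting from $h_0=1$, we obtain
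\[
\Biggl|\frac1n\log|h_k(z)|-\frac1n\sum_{j=0}^{k-1}\log\Bigl|w\Big(\frac jn,z\Big)\Bigr|\Biggr|\le\frac1{ny^4},\qquad 0\le k\le n.
\]
As $\log|w(\cdot,z)|$ is uniformly continuous on $[0,1]$, these Riemann sums equal $L(k/n,z)+o(1)$ uniformly in $k$, by \eqref{eq:L}. \qed

\subsection{Resampling in random sums: Proof of Lemma~\ref{lem:sums}}
The upper bound follows from $|S_n|\le\eee^{n\max f+o(n)}\max_{k\le n}|\xi_k|$, since for every $\eps>0$
\[
\P\Big(\max_{k\le n}|\xi_k|>\eee^{\eps n}\Big)\le(n+1)\,\P\big(\log(1+|\xi_0|)>\eps n\big)\longrightarrow0.
\]

For the lower bound, fix $b\in(\min f,\max f)$ and $N\in\N$. By the intermediate value theorem, there are $\alpha_1,\ldots,\alpha_N\in[0,1]$ with
\[
b<f(\alpha_1)<\dots<f(\alpha_N).
\]
The indices $k_j\coloneqq\lfloor n\alpha_j\rfloor$ are distinct for large $n$. Form $S_n'$ from $S_n$ by replacing $\xi_{k_1},\ldots,\xi_{k_N}$ with independent copies. Given the other $\xi_k$, the sums $S_n$ and $S_n'$ are i.i.d., so Jensen's inequality yields
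\begin{equation}\label{eq:resample}
\begin{split}
\P\big(|S_n|\le\eee^{nb}\big)^2&\le\P\big(|S_n|\le\eee^{nb},\ |S_n'|\le\eee^{nb}\big)\\
&\le\P\big(|S_n-S_n'|\le2\eee^{nb}\big)=\P\bigg(\Big|\sum_{j=1}^N\eta_jc_{k_j;n}\Big|\le2\eee^{nb}\bigg).
\end{split}
\end{equation}
Here $\eta_1,\ldots,\eta_N$ are independent copies of $\xi_0-\xi_1$ which do not depend on $n$.

Fix an outcome for which not all $\eta_j$ vanish, and let $\ell$ be the largest index with $\eta_\ell\ne0$. Then the $\ell$-th term dominates the last sum, whose modulus is therefore $\eee^{nf(\alpha_\ell)+o(n)}$. This exceeds $2\eee^{nb}$ for large $n$. By dominated convergence, the right-hand side of \eqref{eq:resample} tends to
\[
\P(\eta_1=\dots=\eta_N=0)=\P(\xi_0=\xi_1)^N.
\]
Since $\xi_0$ is not almost surely constant, $\P(\xi_0=\xi_1)<1$. As $N$ is arbitrary, we conclude that $\P(|S_n|\le\eee^{nb})\to0$, and $b$ can be taken arbitrarily close to $\max f$. \qed

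\subsection{From values to zeros: Proof of Lemma~\ref{lem:zeros}}
The hypothesis forces $\P(Q_n\equiv0)\to0$, so we may replace $Q_n$ by $1$ on this event. Let $u_n\coloneqq\frac1n\log|Q_n|$. The measure $\mu_n\coloneqq\frac1{2\pi}\Delta u_n$ gives mass $1/n$ to each zero, so $\mu_n(\C)\le1$, and
\[
u_n(z)-u_n(z')=\int_\C\log\left|\frac{z-\zeta}{z'-\zeta}\right|\mu_n(\dd\zeta).
\]
Let $D=\{|z|<R\}$ be any centered disk, and write $\dd z$ for area measure. By the Cauchy--Schwarz inequality,
\[
\iint_{D^2}|u_n(z)-u_n(z')|^2\,\dd z\,\dd z'\le\sup_{\zeta\in\C}\iint_{D^2}\log^2\left|\frac{z-\zeta}{z'-\zeta}\right|\dd z\,\dd z'.
\]
The supremum is finite: for $|\zeta|\ge2R$ the modulus of the ratio lies in $[1/3,3]$, and for $|\zeta|<2R$ we use that $\log^2|z|$ is locally integrable. Therefore
\[
X_n(z,z')\coloneqq(u_n-U)(z)-(u_n-U)(z')
\]
is bounded in $L^2(\Omega\times D^2)$, where $\Omega$ is the probability space. By hypothesis and dominated convergence, $X_n\to0$ in measure on $\Omega\times D^2$. Hence $X_n\to0$ in $L^1(\Omega\times D^2)$. Every $\varphi\in C_c^\infty(D)$ satisfies $\int\Delta\varphi\,\dd z=0$, so
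\begin{equation}\label{eq:vague}
\int\varphi\,\dd\mu_n-\frac1{2\pi}\int U\Delta\varphi\,\dd z=\frac1{2\pi^2R^2}\iint_{D^2}X_n(z,z')\Delta\varphi(z)\,\dd z\,\dd z'\toprobab0.
\end{equation}

Next we identify the limit. By \eqref{eq:vague}, the distribution $\nu\coloneqq\frac1{2\pi}\Delta U$ is non-negative, so it is a Radon measure. It has compact support because $U$ is harmonic outside a disk. Let $V$ be its logarithmic potential. By Weyl's lemma, $U-V$ equals a harmonic function $H$ almost everywhere, and then everywhere, by taking means over shrinking disks. At infinity, $H(z)=(1-\nu(\C))\log|z|+o(1)$. Averaging over the circle of radius $\rho\to\infty$ about any point $z_0$ gives $H(z_0)=(1-\nu(\C))\log\rho+o(1)$. Thus $\nu(\C)=1$ and $U=V$.

Finally, let $\psi$ be continuous with $|\psi|\le1$. Choose $\chi\in C_c^\infty(\C)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\nu$. Since $\chi\psi$ is a uniform limit of test functions, \eqref{eq:vague} gives
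\[
\int\chi\psi\,\dd\mu_n\toprobab\int\psi\,\dd\nu,\qquad\left|\int(1-\chi)\psi\,\dd\mu_n\right|\le1-\int\chi\,\dd\mu_n\toprobab0.
\]
So $\mu_n\to\nu$ weakly in probability. Taking $\psi=1$ shows that $\frac1n\deg Q_n\to1$ in probability, and hence $\llbracket Q_n\rrbracket$ has the same limit. \qed

\section{Proofs: Weyl polynomials and almost sure convergence}\label{sec:complements}

\subsection{The elliptic and semicircle laws: Proof of Theorem~\ref{theo:weyl}}
By Stirling's formula, (A2) holds with $g(\alpha)=\frac12(\alpha-\alpha\log\alpha)$. The claim about rotations follows from $f_t(\alpha,\eee^{\ii\phi/2}z)=f_{|t|}(\alpha,z)$, so let $t>0$. Since $U_t$ is continuous, it suffices to compute it at non-real $z$. We have $f_t(\alpha,z)=g(\alpha)+L(t\alpha,z)/t$, so by \eqref{eq:L}
\[
\frac{\partial}{\partial\alpha}f_t(\alpha,z)=\log\frac{|w(t\alpha,z)|}{\sqrt\alpha}=\log\left|w\Big(t,\frac z{\sqrt\alpha}\Big)\right|>\log\sqrt t.
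\]
If $t\ge1$, the maximum is therefore at $\alpha=1$, and $U_t(z)=\log\sqrt t+\Psi(z/\sqrt t)$. This is the logarithmic potential of the semicircle law on $[-2\sqrt t,2\sqrt t]$; see \cite[Theorem~IV.5.1]{ST}.

Now let $0<t<1$ and $z=u+t\bar u$ with $|u|<1$ and $u\notin\R$. The map $w\mapsto w+t/w$ sends $\{|w|>1\}$ onto $\C\setminus\mathcal E_t$. So the derivative above is positive exactly when $z/\sqrt\alpha\notin\mathcal E_t$, that is, when $\alpha<|u|^2$. The maximum is thus at $\alpha=|u|^2$, where $w(t\alpha,z)=u$. By \eqref{eq:L},
\[
U_t(z)=\frac{|u|^2+t\Re(u^2)-1}2=\frac12\left(\frac{(\Re z)^2}{1+t}+\frac{(\Im z)^2}{1-t}-1\right).
\]
Hence $\nu_t=\frac1{2\pi}\Delta U_t$ has density $1/(\pi(1-t^2))$ in the interior of $\mathcal E_t$. This accounts for all of its mass. \qed

\subsection{Three scales: Proof of Proposition~\ref{prop:as}}
A summable bound is now required, so here, and only here, we use the Kolmogorov--Rogozin inequality \cite{Esseen}. With $\mathcal Q(X,r)\coloneqq\sup_{v\in\C}\P(|X-v|<r)$, it states that finitely many independent complex random variables $X_k$ satisfy
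\[
\mathcal Q\Big(\sum_kX_k,r\Big)\le C\Big(\sum_k\big(1-\mathcal Q(X_k,r)\big)\Big)^{-1/2},\qquad r>0,
\]
where $C$ is an absolute constant. One application gives $O(n^{-1/2})$, and we apply it on three separate scales. (For critical points of random polynomials, a similar gain is obtained in \cite{AMP} from several evaluation points.)

We claim that the convergence in Lemma~\ref{lem:sums} is almost sure. Let $\delta>0$. By (A1) and the Borel--Cantelli lemma, almost surely the event $E_n\coloneqq\{\max_{k\le n}|\xi_k|\le\eee^{\delta n}\}$ occurs for all large $n$. This gives the upper bound.

For the lower bound, fix $b\in(\min f,\max f)$ and take $\delta\coloneqq(\max f-b)/15$. For $j=1,2,3$, put
\[
b_j\coloneqq b+5j\delta,\qquad J_j\coloneqq\Big\{k:\big|\tfrac1n\log|c_{k;n}|-b_j\big|\le\delta\Big\},\qquad Y_j\coloneqq\sum_{k\in J_j}\xi_kc_{k;n},
\]
and let $Y_4\coloneqq S_n-Y_1-Y_2-Y_3$. The sets $J_j$ are disjoint, so $Y_1,\ldots,Y_4$ are independent. Since $f$ is continuous and takes each value $b_j$, there is $\gamma>0$ such that $|J_j|\ge\gamma n$ for large $n$.

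On $E_n$ we have $|Y_j|\le(n+1)\eee^{n(b_j+2\delta)}$ for $j\le3$. Hence, for large $n$, the event $E_n\cap\{|S_n|\le\eee^{nb}\}$ implies
\begin{equation}\label{eq:three}
|Y_j+\dots+Y_4|\le\eee^{nb}+\sum_{i<j}|Y_i|<r_j\coloneqq\eee^{n(b_j-2\delta)},\qquad j=1,2,3.
\end{equation}
For $k\in J_j$ we have $\mathcal Q(\xi_kc_{k;n},r_j)\le\mathcal Q(\xi_0,\eee^{-\delta n})$. This stays bounded away from $1$ for large $n$, because the support of $\xi_0$ contains two points. Thus $\mathcal Q(Y_j,r_j)=O(n^{-1/2})$. Using \eqref{eq:three} and integrating out $Y_1$, then $Y_2$, then $Y_3$, we get
\[
\P\big(E_n\cap\{|S_n|\le\eee^{nb}\}\big)\le\prod_{j=1}^3\mathcal Q(Y_j,r_j)=O(n^{-3/2}).
\]
The claim follows from the Borel--Cantelli lemma on letting $b\uparrow\max f$ along a sequence.

As before, we may assume $t=1$. By the claim, \eqref{eq:pointwise} holds almost surely for almost every $z$. By Fubini's theorem, almost every realization of $(P_n(\cdot\,;1))_n$ then satisfies the hypothesis of Lemma~\ref{lem:zeros} as a deterministic sequence. Applying that lemma to each such realization finishes the proof. \qed

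\end{document}
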